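\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\id}{{\rm id}}
\newcommand{\pd}{{\rm pd}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[The splitting problem for Goldie rings]{The Splitting Problem for Goldie Rings and the Torsion Modules of Simple Domains}
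\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the semiprime two-sided Goldie rings over which the torsion part of every left module splits off. We then show that the module category of an arbitrary algebra $\Lambda$ over a field is the category of torsion modules of a simple Ore domain, and that torsion splits over this domain exactly when $\Lambda$ is left hereditary. This determines all torsion categories of simple Goldie rings with the splitting property. In particular, every semiartinian hereditary algebra gives a counterexample to the Dickson splitting conjecture. Among these are simple noetherian domains with no injective simple module, and simple noetherian domains for which Dickson splitting holds on one side only.
\end{abstract}

\maketitle

\section*{Introduction}

A torsion theory on the left modules over a ring $R$ \emph{splits} if the torsion part of each module is a direct summand. Over commutative rings the classical cases are understood. Rotman \cite{Rot} proved that a domain over which ordinary torsion splits is a field, and Kaplansky \cite{K} proved that splitting for finitely generated modules characterizes Pr\"ufer domains. The singular submodule was treated by Cateforis and Sandomierski \cite{CS}. For noncommutative rings, Teply \cite{T1} showed that singular splitting forces global dimension at most $2$. Structure theorems, necessary conditions and examples were obtained in \cite{G,FK,FT,T2}. Finding a characterization in the noncommutative case is recalled as an open problem by Iovanov, N\u ast\u asescu and Torrecillas \cite{INT}.

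The subject of \cite{INT} is the Dickson torsion theory, whose torsion modules are the semiartinian ones. It was conjectured that this theory splits only over semiartinian rings. The conjecture holds for commutative rings \cite{TF} and for pseudocompact algebras \cite{INT}. For the latter, Iovanov \cite{I} showed further that Dickson splitting is left-right symmetric and forces finite Loewy length. In general the conjecture fails, because Cozzens \cite{C} found simple principal ideal domains whose torsion modules are all semisimple and injective. To our knowledge, the prime rings so far known to have either splitting property in a nontrivial way are built from rings with injective simple modules, by forming idealizers and related subrings. This leaves two questions: which noncommutative orders escape Rotman's theorem, and what can their torsion modules look like?

We answer the first question for all semiprime two-sided Goldie rings, and the second for simple Goldie rings and for left noetherian Ore domains. Let $R$ be semiprime Goldie, with quotient ring $Q$. The answer to the first question is expressed through the ideal
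$$I=\bigcap_{a,b\ {\rm regular}}(aR+Rb).$$
Torsion splits in all left modules if and only if the following hold: $I$ contains a regular element, $R$ has left global dimension at most $2$, $\pd\,{}_RQ\leq1$, $I$ is flat on the right, and $L/IL$ is $R/I$-projective for each left ideal $L$ (Theorem \ref{t.criterion}). If $R$ is simple, or is a left noetherian Ore domain, splitting forces the torsion modules to form the module category of a left hereditary ring with enough idempotents.

Our main result is that there is no further restriction. For \emph{every} nonzero algebra $\Lambda$ with enough idempotents, over any field, there is a simple left and right Ore domain whose torsion modules, on either side, form a category equivalent to that of $\Lambda$-modules (Theorem \ref{t.main}). Its left torsion splits exactly when $\Lambda$ is left hereditary. The torsion categories of simple splitting rings are therefore precisely the hereditary module categories (Theorem \ref{t.class}), and rings of Cozzens' type give only the semisimple ones. Dickson's conjecture fails in the same universal way (Theorem \ref{t.Dickson}). Neither the symmetry nor the finite Loewy length of the pseudocompact case survives for simple domains (Corollary \ref{c.examples}).

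The domain is obtained as the stabilizer of a lattice in a dense division ring of operators. Intersecting a dense field with an order is a device from the construction of commutative local rings with prescribed completion \cite{Le}, and commensurable lattices and finite rank operators are used as in Tate's theory of residues \cite{Ta}. What allows an arbitrary $\Lambda$ is that the generators of a free field can be perturbed by suitable finite rank operators with coefficients in $\Lambda$, and still generate a division ring. Section 1 contains the characterization, Section 2 the construction, and Section 3 the applications. We refer to \cite{MR} for Goldie rings and to \cite{Co} for free fields.

\section{General results}

Modules are left modules unless stated otherwise. An \emph{algebra with enough idempotents} is an algebra $\Lambda=\bigoplus_{i,j\in\Omega}e_i\Lambda e_j$, where the $e_i$ are nonzero orthogonal idempotents. Ordinary unital algebras are included. We write ${}_\Lambda\Mm$ and $\Mm_\Lambda$ for the categories of unitary left and right modules. We call $\Lambda$ left hereditary if ${}_\Lambda\Mm$ has global dimension at most $1$, and left noetherian (semiartinian) if all the $\Lambda e_i$ are noetherian (semiartinian).

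In this section $R$ is a semiprime left and right Goldie ring, $\Ss$ is its set of regular elements, and $Q$ is its semisimple quotient ring. A module is torsion if each of its elements is killed by a member of $\Ss$; these are the singular modules. A module $M$ is divisible if $aM=M$ for all $a\in\Ss$. The category $\Tt$ of torsion modules is localizing and closed under injective envelopes. Hence $\Ext^1$ and the injective dimension $\id$ of torsion modules may be computed in $\Tt$.

The ring $Q$ is flat over $R$ on both sides, and $Q$-modules are injective over $R$. For a torsionfree module $N$ there is an exact sequence
\begin{equation}\label{e.hull}
0\rightarrow N\rightarrow Q\otimes_RN\rightarrow N'\rightarrow0,\qquad N'\in\Tt.
\end{equation}
We say that $R$ is a \emph{splitting ring} if the torsion part of every left module is a direct summand. Equivalently, $\Ext^1_R(N,T)=0$ whenever $N$ is torsionfree and $T$ is torsion. The bound on injective dimension in the first lemma is due to Teply \cite{T1}.

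\begin{lemma}\label{l.hom}
For a module $T$, we have $\Ext^1_R(N,T)=0$ for all torsionfree $N$ if and only if $\id\,T\leq1$ and $\Ext^1_R(Q,T)=0$.
\end{lemma}
\begin{proof}
Necessity holds because $Q$ and all left ideals $L$ are torsionfree, and $\Ext^2_R(R/L,T)\simeq\Ext^1_R(L,T)$. For sufficiency, apply $\Hom_R(-,T)$ to (\ref{e.hull}), noting that $Q\otimes_RN$ is a summand of a direct sum of copies of $Q$.
\end{proof}

Put $I=\bigcap_{a,b\in\Ss}(aR+Rb)$.

\begin{lemma}\label{l.ideal}
$I$ is a two-sided ideal. If $I$ meets $\Ss$, then it is the smallest ideal meeting $\Ss$, it is idempotent, and $IT$ is divisible for every $T\in\Tt$.
\end{lemma}
\begin{proof}
Given $r\in R$ and $a,b\in\Ss$, choose $a',b'\in\Ss$ with $ra'\in aR$ and $b'r\in Rb$. Then $rI\subseteq r(a'R+Rb)$ and $Ir\subseteq(aR+Rb')r$ both lie in $aR+Rb$. So $I$ is an ideal.

An ideal containing $a\in\Ss$ contains $aR+Ra\supseteq I$. If $c\in I\cap\Ss$, this applies to $I^2\ni c^2$, so $I^2=I$. Finally, let $x\in T$ be killed by $b\in\Ss$, and let $a\in\Ss$. From $I\subseteq acR+Rb$ we get $Ix\subseteq acRx\subseteq aIx$.
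\end{proof}

The next proof uses the telescope argument of Bass \cite{B}.

\begin{lemma}\label{l.ML}
If $R$ is a splitting ring, then $I$ meets $\Ss$.
\end{lemma}
\begin{proof}
Let $T=\bigoplus_{b\in\Ss}R/Rb$. We claim that for $a_1,a_2,\ldots\in\Ss$ the descending chain of subgroups $a_1\cdots a_nT$ stabilizes. Suppose not, and choose $x_n\in T$ with $a_1\cdots a_{n-1}x_n\notin a_1\cdots a_nT$ for infinitely many $n$. Let $\xi_n\in T^{(\mathbb N)}$ have $x_n$ in position $n$ and $0$ elsewhere.

The module $N$ with generators $f_n$ and independent relations $f_n=a_nf_{n+1}$ is a direct limit of free modules, so it is torsionfree. Therefore $\Ext^1_R(N,T^{(\mathbb N)})=0$. This gives elements $\eta_n\in T^{(\mathbb N)}$ with $\eta_n-a_n\eta_{n+1}=\xi_n$ for all $n$. Thus
$$\eta_1=\sum_{j\leq n}a_1\cdots a_{j-1}\xi_j+a_1\cdots a_n\eta_{n+1}.$$
The $n$th coordinate of $\eta_1$ is then congruent to $a_1\cdots a_{n-1}x_n$ modulo $a_1\cdots a_nT$. So $\eta_1$ has infinitely many nonzero coordinates, a contradiction.

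By the claim, there is $c\in\Ss$ with $cT=ca'T$ for all $a'\in\Ss$. Given $a\in\Ss$, choose $a'\in\Ss$ with $ca'\in aR$. Then $cT\subseteq aT$, which says that $c\in aR+Rb$ for all $b\in\Ss$. Hence $c\in I$.
\end{proof}

\begin{lemma}\label{l.bounded}
Assume that $I$ meets $\Ss$. Then $\Ext^1_R(Q,X)=0$ for every $R/I$-module $X$. Moreover, all $R/I$-modules have injective dimension at most $1$ over $R$ if and only if $I_R$ is flat and $L/IL$ is $R/I$-projective for every left ideal $L$.
\end{lemma}
\begin{proof}
Write $\overline R=R/I$. For an $R$-module $N$ and an $\overline R$-module $X$, change of rings gives an exact sequence
\begin{multline*}
0\rightarrow\Ext^1_{\overline R}(N/IN,X)\rightarrow\Ext^1_R(N,X)\\
\rightarrow\Hom_{\overline R}(\Tor_1^R(\overline R,N),X)\rightarrow\Ext^2_{\overline R}(N/IN,X).
\end{multline*}
So $\Ext^1_R(N,X)$ vanishes for all such $X$ if and only if $N/IN$ is $\overline R$-projective and $\Tor_1^R(\overline R,N)=0$. This is the case for $N=Q$, which is flat and satisfies $IQ=Q$. For the second assertion, let $N$ run through the left ideals $L$ and use $\Tor_1^R(\overline R,L)\simeq\Tor_1^R(I,R/L)$.
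\end{proof}

We also need the following theorem of Bazzoni and Herbera \cite{BH}: over a semiprime Goldie ring, $\Ext^1_R(M,X)=0$ whenever $\pd\,M\leq1$ and $X$ is divisible. It is used only for the sufficiency in the next theorem.

\begin{theorem}\label{t.criterion}
A semiprime two-sided Goldie ring $R$ is a splitting ring if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] the ideal $I=\bigcap_{a,b\in\Ss}(aR+Rb)$ contains a regular element;
\item[(b)] ${\rm l.gl.dim}\,R\leq2$ and $\pd\,{}_RQ\leq1$;
\item[(c)] $I$ is a flat right $R$-module, and $L/IL$ is a projective $R/I$-module for every left ideal $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $R$ be a splitting ring. Lemma \ref{l.ML} gives (a). Then $R/I$-modules are torsion, so (c) follows from Lemmas \ref{l.hom} and \ref{l.bounded}. If $N$ is torsionfree, (\ref{e.hull}) and Lemma \ref{l.hom} give $\id\,N\leq2$ and $\Ext^2_R(Q,N)\simeq\Ext^1_R(Q,N')=0$. Torsion modules have injective dimension at most $1$, and each module is a direct sum of a torsion and a torsionfree module. This proves (b).

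Conversely, assume (a)--(c) and let $T\in\Tt$. The two conditions of Lemma \ref{l.hom} are preserved by extensions, and $T/IT$ satisfies them by Lemma \ref{l.bounded}. It remains to check them for $IT$, which is divisible by Lemma \ref{l.ideal}.

We have $\pd(Q/R)\leq1$, so $\Ext^1_R(Q/R,IT)=0$ by \cite{BH}. Hence $\Ext^1_R(Q,IT)=0$, and every map $R\rightarrow IT$ extends to $Q$. Thus $IT$ is a quotient of a direct sum of copies of $Q$, which is injective. Since ${\rm l.gl.dim}\,R\leq2$, it follows that $\id(IT)\leq1$.
\end{proof}

For a commutative domain that is not a field we have $I=0$, which recovers Rotman's theorem. For a simple ring, (a) says that $I=R$, and then (c) is empty.

\begin{corollary}\label{c.simple}
A simple Goldie ring $R$ is a splitting ring if and only if $R=aR+Rb$ for all regular $a,b$, ${\rm l.gl.dim}\,R\leq2$ and $\pd\,{}_RQ\leq1$.
\end{corollary}

\subsection{The category of torsion modules}

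Recall that a Grothendieck category with a generating set of finitely generated projective objects is equivalent to ${}_\Lambda\Mm$, for a ring $\Lambda$ with enough idempotents. Such a category is determined by its subcategory of finitely generated projectives \cite{Mi}.

\begin{proposition}\label{p.sides}
Assume $I=R$. Then $\Tt\simeq{}_\Lambda\Mm$ for some $\Lambda$. For any such $\Lambda$, the category of torsion right $R$-modules is equivalent to $\Mm_\Lambda$.
\end{proposition}
\begin{proof}
Torsion modules are divisible by Lemma \ref{l.ideal}, so $\Ext^1_R(R/Rb,T)=T/bT=0$ for $b\in\Ss$ and $T\in\Tt$. Thus the $R/Rb$ are finitely generated projective generators of $\Tt$. The hypothesis is symmetric, so the $R/bR$ play the same role on the right.

The functor $\Ext^1_R(-,R)$ is a duality between the finitely presented torsion left and right modules of projective dimension at most $1$, and it interchanges $R/Rb$ and $R/bR$. It therefore restricts to a duality between the finitely generated projective objects of the two torsion categories. The same duality relates ${}_\Lambda\Mm$ and $\Mm_\Lambda$.
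\end{proof}

\begin{proposition}\label{p.category}
Let $R$ be a splitting ring which is either simple or a left noetherian domain. Then $\Tt\simeq{}_\Lambda\Mm$ for a left hereditary $\Lambda$.
\end{proposition}
\begin{proof}
By Lemma \ref{l.hom}, $\Tt$ has global dimension at most $1$. If $I=R$, Proposition \ref{p.sides} finishes the proof. By Lemma \ref{l.ML} we may therefore assume that $R$ is a left noetherian domain and $0\neq I\neq R$.

Let $b\in1+I$ and $T\in\Tt$. Then $T=bT+IT=bT$, because $IT$ is divisible. So $R/Rb$ is projective in $\Tt$.

Let $E\in\Tt$ be injective, and let $E'$ be its quotient by the sum of the images of all maps $R/Rb\rightarrow E$ with $b\in1+I$. By projectivity, no such $R/Rb$ has a nonzero map to a subquotient of $E'$. Suppose $Ix\neq0$ for some $x\in E'$. Then $Ix$ is finitely generated, so it has a simple quotient $S$, and $IS=S$ because $I^2=I$. A nonzero $s\in S$ then satisfies $s\in Is$, so it is killed by an element of $1+I$. This is impossible. Hence $IE'=0$, and since $E'$ is divisible, $E'=0$.

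So injective objects of $\Tt$ are quotients of projective ones, and every object is a quotient of a subobject of a projective. Subobjects of projectives are projective, so the cyclic ones form a set of finitely generated projective generators.
\end{proof}

\section{The domain case}

Fix a field $k$, a nonzero $k$-algebra $\Lambda=\bigoplus_{i,j\in\Omega}e_i\Lambda e_j$ with enough idempotents, and an infinite cardinal $\kappa\geq|k|,|\Lambda|$. We construct a simple Ore domain with $\Tt\simeq{}_\Lambda\Mm$. Unadorned tensor products are over $k$.

\subsection{A free field}

A square matrix of size $n$ is \emph{full} if it is not the product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix. We use the following facts about the free field $k(X)$ on a set $X$. The first two are in \cite[Chapters 4 and 5]{Co}, and the third is Lewin's theorem \cite{L}.
\begin{enumerate}
\item[(F1)] The division ring $k(X)$ is the universal localization of $k\langle X\rangle$ at the full matrices. Thus an algebra map on $k\langle X\rangle$ that makes all full matrices invertible extends to $k(X)$.
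\item[(F2)] If $X=X'\sqcup X''$, then $k(X')\subseteq k(X)$, and $k(X)$ is the universal field of fractions of the free ideal ring $k(X')*_kk\langle X''\rangle$. In particular, automorphisms of this ring extend to $k(X)$.
\item[(F3)] If the free group $H$ on $X$ is given a two-sided invariant total order, then $k(X)$ is the division ring generated by $kH$ in the Malcev--Neumann series ring $k((H))$.
\end{enumerate}

Let $Y$ be the disjoint union of sets $Y_1,Y_2,\ldots$ of cardinality $\kappa$. Let $X$ consist of the symbols
$$z,\qquad g_{i,m}\ \ (i\in\Omega,\ m\in\ZZ),\qquad y_m\ \ (y\in Y,\ m\in\ZZ),$$
and put $F=k(X)$. Let $\tau$ be the automorphism of $F$ that fixes $z$ and raises each index $m$ by one. For $n\geq0$, let $F_n$ be the division subring generated over $k$ by $z$, all the $g_{i,m}$, and the $y_m$ with $y\in Y_1\cup\dots\cup Y_n$. The $F_n$ are $\tau$-stable and their union is $F$.

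\begin{lemma}\label{l.subst}
Suppose that for all $n\geq1$, $y\in Y_n$ and $m\in\ZZ$ we are given $a_{y,m},b_{y,m}\in F_{n-1}^\times$. Then $F$ has a $k$-algebra automorphism with $y_m\mapsto a_{y,m}y_mb_{y,m}$.
\end{lemma}
\begin{proof}
Start with the identity of $F_0$. By (F2), an automorphism of $F_{n-1}$ extends to one of $F_n$ with the prescribed effect on the new generators.
\end{proof}

Let $G\subseteq H$ be the subgroup of words in which $z$ has exponent sum zero. Let $K\subseteq F\cap k((G))$ be the division ring generated by $kG$, and let $\sigma$ be conjugation by $z$. The sets $Gz^n$ are disjoint, so
$$B=\sum_{n\in\ZZ}Kz^n$$
is the skew Laurent ring $K[z^{\pm1};\sigma]$. It is a $\tau$-stable principal ideal domain with quotient division ring $F$.

\begin{lemma}\label{l.E}
There are $B$-modules $E_i$ $(i\in\Omega)$ and nonzero $B$-linear maps $\pi_i:F\rightarrow E_i$ vanishing on $B$, such that for every nonzero $c\in B$,
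$$\sum_{i\in\Omega}\sum_{m\in\ZZ}\dim_k\{\epsilon\in E_i\mid\tau^m(c)\epsilon=0\}<\infty.$$
\end{lemma}
\begin{proof}
For $g$ among the $g_{i,m}$, the module $S_g=B/B(z-g)$ is one dimensional over $K$, hence simple. Homomorphisms $S_{g'}\rightarrow S_g$ correspond to the elements $\xi\in K$ with $\sigma(\xi)g=g'\xi$. If $\xi\neq0$, the least element $h\in G$ of its support satisfies $zhz^{-1}g=g'h$. Abelianizing $H$ gives $g=g'$. Then $h$ commutes with $z^{-1}g$, which belongs to a basis of $H$. So $h$ is a power of $z^{-1}g$, and $h\in G$ forces $h=1$. Subtracting from $\xi$ its constant term and repeating the argument, we get $\xi\in k$. Thus the $S_g$ are pairwise nonisomorphic and $\End(S_g)=k$.

Let $E_i$ be the injective envelope of $S_g$ for $g=g_{i,0}$. The submodule $B(z-g)^{-1}/B$ of $F/B$ is isomorphic to $S_g$, so there is a nonzero map $F/B\rightarrow E_i$. This gives $\pi_i$.

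The $(i,m)$ term of the sum is $\dim_k\Hom_B(B/B\tau^m(c),E_i)$. It equals the multiplicity of $S_{g_{i,-m}}$ as a composition factor of $B/Bc$. So the sum is at most the length of $B/Bc$, which is finite.
\end{proof}

\subsection{Lattices}

Let $C=B[t^{\pm1};\tau]$, where $tc=\tau(c)t$. This is a noetherian domain. Its quotient division ring $D$ has cardinality $\kappa$ and satisfies $F\subseteq D\subseteq F((t;\tau))$. Denote by $D_{\geq n}$ the set of elements of $D$ of $t$-adic order at least $n$. Then $\Oo=D_{\geq0}$ is a local ring with residue division ring $F$. For $i\in\Omega$ put
$$L_i=\Big\{\sum_nt^nd_n\in D\ \Big|\ d_n\in F,\ \pi_i(d_n)=0\text{ for all }n\Big\}.$$
This is a left $C$-submodule of $D$, and $C\subseteq L_i\neq D$.

\begin{lemma}\label{l.finite}
Let $a,b\in C$ be nonzero. The spaces $b^{-1}L_i/aL_i$ are finite dimensional over $k$, and are zero for almost all $i$. For each $i$, we have $b^{-1}L_i\cap D_{\geq N}\subseteq aL_i$ when $N$ is large.
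\end{lemma}
\begin{proof}
Multiplying by $a^{-1}$ and putting $c=ba$, we are reduced to the pair $L_i\subseteq c^{-1}L_i$. As $tL_i=L_i$, we may assume that $c=c_0+tc_1+\dots+t^rc_r$, with $c_j\in B$ and $c_0\neq0$.

Applying $\pi_i$ to coefficients embeds $D/L_i$ in the $C$-module of Laurent series $\sum t^n\epsilon_n$ with $\epsilon_n\in E_i$. Under this embedding $c^{-1}L_i/L_i$ goes into the kernel of $c$. If a series with lowest term $t^n\epsilon_n$ is killed by $c$, then $\tau^{-n}(c_0)\epsilon_n=0$. By Lemma \ref{l.E}, the dimensions of these kernels have finite sum over $i$, and they contain no nonzero series of large order. This gives all the assertions.
\end{proof}

Consider the right $\Lambda$-modules
$$V=D\otimes\Lambda=\bigoplus_iD\otimes e_i\Lambda,\qquad L=\bigoplus_iL_i\otimes e_i\Lambda.$$
Left multiplication embeds $D$ in $\End(V_\Lambda)$. A \emph{lattice} is a submodule $dL$ with $d\in D^\times$.

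Since $C$ is an Ore domain on both sides, finitely many lattices always contain a common $aL$ and lie in a common $b^{-1}L$, with $a,b\in C$ nonzero. Since $C\subseteq L_i$, every element of $V$ lies in a lattice. By Lemma \ref{l.finite}, a quotient of two nested lattices is a finite direct sum of modules $e_j\Lambda$.

Let $D'_j$ be the space of $k$-linear forms on $D$ that vanish on $aL_j+D_{\geq N}$ for some nonzero $a\in C$ and some $N$. It is closed under composition with left multiplications by elements of $D$. For $N$ large, Lemma \ref{l.finite} gives $b^{-1}L_j\cap(aL_j+D_{\geq N})=aL_j$. Hence
\begin{equation}\label{e.extend}
\text{every linear form on }b^{-1}L_j/aL_j\text{ is induced by an element of }D'_j.
\end{equation}

For $v\in D$, $\lambda\in e_i\Lambda e_j$ and $\phi\in D'_j$, define $[v,\lambda,\phi]\in\End(V_\Lambda)$ by
$$[v,\lambda,\phi](d\otimes\mu)=\phi(d)\,v\otimes\lambda\mu.$$
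Let $\Kk$ be the span of these operators. For $d\in D$ we have
\begin{gather*}
d[v,\lambda,\phi]=[dv,\lambda,\phi],\qquad[v,\lambda,\phi]d=[v,\lambda,\phi\circ d],\\
[v,\lambda,\phi][v',\lambda',\phi']=\phi(v')[v,\lambda\lambda',\phi'].
\end{gather*}
So $A=D+\Kk$ is a subalgebra of $\End(V_\Lambda)$. An operator in $\Kk$ kills a lattice and has its image inside a lattice. It follows that the elements of $A$ are \emph{continuous} in the following sense: for $x\in A$ and a lattice $M$, there are lattices $M_1,M_2$ with $xM\subseteq M_1$ and $xM_2\subseteq M$.

\subsection{A dense division ring}

Let $\Kk_+$ be the span of those $[v,\lambda,\phi]$ for which there is an integer $n$ with $v\in D_{\geq n}$ and $\phi(D_{\geq n})=0$. We call such an $n$ a level of the operator.

\begin{lemma}\label{l.local}
$A_0=\Oo+\Kk_+$ is a local subalgebra of $A$, with residue division ring $F$ and with $\Kk_+$ inside its radical. It is stable under conjugation by $t^{\pm1}$, and conjugation by $t$ induces $\tau$ on $F$. For each $u\in\Kk$ we have $ut^N\in\Kk_+$ for all large $N$.
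\end{lemma}
\begin{proof}
The multiplication rules show that $\Kk_+$ is stable under multiplication by $\Oo$ on both sides, and under conjugation by $t^{\pm1}$.

A product of spanning operators of levels $n_1,\dots,n_r$ vanishes unless $n_1>\dots>n_r$. In that case it is a multiple of a spanning operator of level $n_1$. So $\Kk_+$ is a locally nilpotent ideal of $A_0$. It meets the domain $\Oo$ trivially, so $A_0/\Kk_+\simeq\Oo$, and $A_0$ is local with residue division ring $F$.

Finally, if $v\in D_{\geq n}$ and $\phi\in D'_j$, then $\phi\circ t^N$ vanishes on $D_{\geq n}$ for all large $N$.
\end{proof}

\begin{proposition}\label{p.dense}
There is a division subalgebra $Q\subseteq A$, of cardinality at most $\kappa$, with the following property. Let $M,M'$ be lattices and let $f:M\rightarrow V/M'$ be a $\Lambda$-linear map that vanishes on some lattice contained in $M$. Then there is a nonzero $q\in Q$ with $q\xi+M'=f(\xi)$ for all $\xi\in M$.
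\end{proposition}
\begin{proof}
There are at most $\kappa$ triples $(M,M',f)$, since each $f$ factors through a finitely generated quotient of $M$. For each triple we choose an element $x\in A$ inducing $f$, as follows.

Say $f$ vanishes on the lattice $M''\subseteq M$. Write $M/M''=\bigoplus_jW_j\otimes e_j\Lambda$, where the $W_j$ are finite dimensional subquotients of $D$, almost all zero. Choose a basis of each $W_j$. By (\ref{e.extend}), the dual basis is induced by forms in $D'_j$. The value of $f$ at a basis vector tensored with $e_j$ lifts to a finite sum $\sum v\otimes\lambda\in Ve_j$. Summing the corresponding operators $[v,\lambda,\phi]$, we obtain $u\in\Kk$ which induces $f$ on $M$.

Next choose nonzero $a,b\in C$ with $aL\subseteq M'$ and $bM\subseteq L$. Let $a_0t^r$ and $b_0t^s$ be their lowest terms, and take $n$ with $a_0,b_0\in F_{n-1}$. Assign to the triple an element $y\in Y_n$. Since $|Y_n|=\kappa$, we can assign different elements to different triples. Put
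$$x=u+a\,y_0\,t^{-N}b,\qquad w=x\,t^{N-r-s},$$
where $N$ is so large that $ut^{N-r-s}\in\Kk_+$. As $y_0t^{-N}\in C$, we have $(x-u)M\subseteq aL\subseteq M'$. So $x$ induces $f$. Also $w\in A_0$, and its residue is
$$\overline w=a_0\,y_r\,\tau^{r-N}(b_0)\neq0.$$
In particular $x\neq0$.

Now consider the family $\mathcal W$ of all elements $t^mwt^{-m}\in A_0$, where $m\in\ZZ$ and the triple varies. Their residues are
$$\tau^m(a_0)\,y_{r+m}\,\tau^{m+r-N}(b_0).$$
By Lemma \ref{l.subst}, these are the images of distinct members of $X$ under an automorphism of $F$. Hence every full matrix over the free algebra on $\mathcal W$ becomes invertible over $F$, and therefore over the local ring $A_0$. By (F1), $\mathcal W$ generates a division subalgebra $Q_0$ of $A_0$. Conjugation by $t$ permutes $\mathcal W$, so it is an automorphism $\theta$ of $Q_0$.

Let $q_l,\dots,q_h\in Q_0$ with $q_l\neq0$. Then
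$$\sum_{j=l}^hq_jt^j=(q_l+q_{l+1}t+\dots+q_ht^{h-l})\,t^l.$$
The first factor lies in $A_0$ and has the same residue as the unit $q_l$, so it is invertible. Thus the natural map $Q_0[t^{\pm1};\theta]\rightarrow A$ inverts all nonzero elements. It therefore extends to the quotient division ring of this Ore domain. Let $Q$ be the image. It has cardinality at most $\kappa$ and contains all the elements $x=wt^{r+s-N}$.
\end{proof}

\subsection{The torsion modules}

\begin{theorem}\label{t.main}
Let $\Lambda$ be a nonzero algebra with enough idempotents over a field $k$. There is a $k$-algebra $R$, of cardinality at most $\max(\aleph_0,|k|,|\Lambda|)$, with the following properties.
\begin{enumerate}
\item[(i)] $R$ is a simple left and right Ore domain, and is not a division ring.
\item[(ii)] The categories of torsion left and torsion right $R$-modules are equivalent to ${}_\Lambda\Mm$ and $\Mm_\Lambda$, respectively.
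\item[(iii)] If $Q$ is the quotient division ring of $R$, then $\Ext^1_R(Q,T)=0$ for every torsion left module $T$.
\item[(iv)] $R$ is left (right) noetherian if and only if $\Lambda$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\kappa$ minimal and $Q$ as in Proposition \ref{p.dense}. Put
$$R=\{q\in Q\mid qL\subseteq L\}.$$

\emph{The Ore conditions.} Let $q\in Q$. By continuity there are lattices $M\supseteq L+qL$ and $M'\subseteq L$ with $qM'\subseteq L$. Proposition \ref{p.dense}, with $f=0$, gives nonzero $r,r'\in Q$ such that $rM\subseteq L$ and $r'L\subseteq M'$. Then $r,rq,r',qr'\in R$. So $R$ is a left and right order in $Q$.

\emph{The functor.} Put $P_i=D/L_i\neq0$, and consider the $(R,\Lambda)$-bimodule
$$P=V/L=\bigoplus_iP_i\otimes e_i\Lambda.$$
It is projective over $\Lambda$. Each finite subset of $P$ lies in $M/L$ for some lattice $M\supseteq L$. By Proposition \ref{p.dense}, every $\Lambda$-linear map $M/L\rightarrow P$ is multiplication by a nonzero element of $R$. Taking the zero map, we see that $P$ is torsion over $R$. In particular $R\neq Q$. We obtain an exact functor preserving direct sums,
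$$\Phi:{}_\Lambda\Mm\longrightarrow\Tt,\qquad\Phi(U)=P\otimes_\Lambda U=\bigoplus_iP_i\otimes e_iU.$$
It is faithful because all the $P_i$ are nonzero.

\emph{$\Phi$ is full.} Let $h:\Phi(U)\rightarrow\Phi(U')$ be $R$-linear, and let $\gamma\in\End(P_\Lambda)$. Given $\xi\in\Phi(U)$, the elements $\xi$ and $h(\xi)$ involve only finitely many elements of $P$. On these, $\gamma$ agrees with an element of $R$. Hence $h$ commutes with $\gamma\otimes1$.

Choose $p_i\in P_i$ and linear forms $\psi_i$ on $P_i$ with $\psi_i(p_i)=1$. For $p\in P_i$ and $\lambda\in e_i\Lambda e_j$, let $\gamma_{p,\lambda}$ be the endomorphism of $P$ that sends $p'\otimes\mu\in P_j\otimes e_j\Lambda$ to $\psi_j(p')\,p\otimes\lambda\mu$ and kills the other summands. The operator $\gamma_{p_i,e_i}\otimes1$ is a projection onto $p_i\otimes e_iU$. Therefore $h(p_i\otimes u)=p_i\otimes f(u)$ for $u\in e_iU$, where $f:U\rightarrow U'$ is $k$-linear and $f(e_iU)\subseteq e_iU'$. Commutation with $\gamma_{p,\lambda}\otimes1$ now gives
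$$h(p\otimes\lambda u)=p\otimes\lambda f(u)\qquad(u\in e_jU).$$
Taking $p=p_i$ shows that $f$ is $\Lambda$-linear, and taking $\lambda=e_i$ shows that $h=\Phi(f)$.

\emph{$\Phi$ is an equivalence.} Let $0\neq r\in R$. Since $r$ is bijective on $V$, it is surjective on $P$, with kernel $N_r=r^{-1}L/L$. As $P$ is projective, $N_r$ is a $\Lambda$-direct summand of $P$. By continuity it lies in a finitely generated submodule $M/L$, so it is finitely generated projective.

Every $\Lambda$-linear map $N_r\rightarrow P$ extends to $M/L$, and so is multiplication by an element of $R$. An element $s\in R$ kills $N_r$ exactly when $sr^{-1}L\subseteq L$, that is, when $s\in Rr$. Hence
$$R/Rr\simeq\Hom_\Lambda(N_r,P)\simeq\Phi(\Hom_\Lambda(N_r,\Lambda)).$$
Every torsion module is the cokernel of a map between direct sums of modules $R/Rr$. Since $\Phi$ is full, exact and preserves direct sums, it is essentially surjective. Thus $\Tt\simeq{}_\Lambda\Mm$.

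\emph{Proof of (i), (ii) and (iv).} As $P$ is divisible, so is every torsion module. Applied to $R/Rb$, this gives $R=aR+Rb$ for all nonzero $a,b\in R$. So $R$ is simple, and Proposition \ref{p.sides} gives the statement about right modules.

A domain $R$ is left noetherian if and only if all the $R/Rr$ with $r\neq0$ are noetherian. Here this means that the finitely generated objects of $\Tt$ are noetherian. So (iv) follows from (ii), and likewise on the right.

\emph{Proof of (iii).} Send $q\in Q$ to the map $L\rightarrow P$ given by $\xi\mapsto q\xi+L$. The kernel of this left $R$-linear assignment is $R$. By continuity and Proposition \ref{p.dense}, its image consists of the $\Lambda$-linear maps that vanish on some lattice $aL$. Therefore
$$Q/R\simeq\varinjlim_a\Hom_\Lambda(L/aL,P)\simeq\bigoplus_j\Big(\varinjlim_a\,(L_j/aL_j)^*\Big)\otimes Pe_j.$$
This is a direct sum of copies of the modules $Pe_j=\Phi(\Lambda e_j)$, so it is projective in $\Tt$. Hence $\Ext^1_R(Q/R,T)=0$ for $T\in\Tt$, and (iii) follows.
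\end{proof}

\section{Splitting and Dickson's Conjecture for simple domains}

Write $R_\Lambda$ for the domain of Theorem \ref{t.main}, and identify ${}_\Lambda\Mm$ with its category $\Tt$ of torsion modules. A localizing subcategory of ${}_\Lambda\Mm$ is then also a localizing subcategory of the category of all $R_\Lambda$-modules.

\begin{proposition}\label{p.transfer}
A localizing subcategory $\Cc$ of ${}_\Lambda\Mm$ splits in all $R_\Lambda$-modules if and only if it splits in ${}_\Lambda\Mm$ and its objects have injective dimension at most $1$. In particular, $R_\Lambda$ is a splitting ring if and only if $\Lambda$ is left hereditary.
\end{proposition}
\begin{proof}
Torsionfree $R_\Lambda$-modules have no nonzero submodule in $\Cc$, so necessity follows from Lemma \ref{l.hom}.

Conversely, let $T\in\Cc$, and let $M$ be an $R_\Lambda$-module with no nonzero submodule in $\Cc$. Let $M_0$ be its torsion part. Then $\Ext^1(M_0,T)=0$, because $\Cc$ splits in $\Tt$. Also $\Ext^1(M/M_0,T)=0$, by Lemma \ref{l.hom} and Theorem \ref{t.main}(iii). Hence $\Ext^1(M,T)=0$. The last assertion is the case $\Cc={}_\Lambda\Mm$.
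\end{proof}

Together with Proposition \ref{p.category} and Theorem \ref{t.main}(iv), this gives the classification.

\begin{theorem}\label{t.class}
Let $k$ be a field and $\Gg$ a nonzero $k$-linear category. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Gg$ is equivalent to the torsion category of a simple Goldie $k$-algebra which is a splitting ring;
\item[(ii)] $\Gg$ is equivalent to the torsion category of a simple Ore domain over $k$ which is a splitting ring;
\item[(iii)] $\Gg\simeq{}_\Lambda\Mm$ for a left hereditary $k$-algebra $\Lambda$ with enough idempotents.
\end{enumerate}
Likewise, the nonzero torsion categories of left noetherian two-sided Ore domains over $k$ which are splitting rings are exactly the ${}_\Lambda\Mm$ with $\Lambda$ nonzero, left noetherian and left hereditary.
\end{theorem}

We turn to the Dickson torsion theory. A simple Goldie ring that is not artinian has zero socle. It is therefore not semiartinian, and all its semiartinian modules are torsion.

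\begin{theorem}\label{t.Dickson}
Let $\Lambda$ be a nonzero, left semiartinian and left hereditary algebra with enough idempotents. Then $R_\Lambda$ is a simple domain which is not semiartinian, has the left Dickson splitting property, and has Dickson subcategory equivalent to ${}_\Lambda\Mm$.

Conversely, let $R$ be a non-artinian simple Goldie ring with the left Dickson splitting property, all of whose torsion left modules are semiartinian. Then its Dickson subcategory is equivalent to ${}_\Lambda\Mm$ for such a $\Lambda$.
\end{theorem}
\begin{proof}
In both cases the Dickson subcategory equals $\Tt$. Apply Proposition \ref{p.transfer} for the first statement and Proposition \ref{p.category} for the second.
\end{proof}

\begin{corollary}\label{c.examples}
Over every field there exist:
\begin{enumerate}
\item[(i)] a simple left and right noetherian domain with the left Dickson splitting property and no injective simple left module;
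\item[(ii)] a simple left and right noetherian domain with the Dickson splitting property on the left but not on the right;
\item[(iii)] for each ordinal $\alpha$, a simple Ore domain with the left Dickson splitting property and a cyclic module of Loewy length $\alpha+1$;
\item[(iv)] a simple left and right noetherian domain over which torsion splits in all left modules but Dickson torsion does not;
\item[(v)] a simple Ore domain over which torsion splits in all left modules but not in all right modules.
\end{enumerate}
\end{corollary}
\begin{proof}
We take $R_\Lambda$ for suitable $\Lambda$. In (i)--(iii), $\Lambda$ is the path algebra of a quiver, arranged so that left modules are the representations of that quiver. Path algebras are hereditary.

(i) Take the quiver $\cdots\rightarrow2\rightarrow1\rightarrow0$. The projective representation at $n$ is uniserial of length $n+1$. For the opposite quiver, the projectives at the vertices are uniserial and all their proper quotients have finite length. So $\Lambda$ is noetherian on both sides and left semiartinian. Each vertex is the target of an arrow, so no simple representation is injective.

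(ii) Add to this quiver a vertex $s$ and an arrow $s\rightarrow0$. Then $\Lambda$ is still noetherian on both sides and left semiartinian. For the opposite quiver, the projective at $0$ is indecomposable, and its semiartinian part is the simple representation at $s$. This is not a direct summand.

(iii) Take as vertices the ordinals $\beta\leq\alpha$, with one arrow $\beta\rightarrow\gamma$ whenever $\gamma<\beta$. The projective $P_\beta$ at $\beta$ has unique maximal submodule $\bigoplus_{\gamma<\beta}P_\gamma$. By induction it is semiartinian of Loewy length $\beta+1$. The corresponding $R_\Lambda$-module has a unique maximal submodule containing all proper submodules, so it is cyclic.

(iv) Take $\Lambda=k[x]$. It is hereditary, and its Dickson torsion does not split by Rotman's theorem.

(v) Take $\Lambda=\left(\begin{smallmatrix}k[x]&0\\k(x)&k(x)\end{smallmatrix}\right)$. As in Small's example \cite{Sm}, it is left hereditary but not right hereditary. Use Proposition \ref{p.transfer} on the left, and Lemma \ref{l.hom} with Theorem \ref{t.main}(ii) on the right.
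\end{proof}

\begin{remark}
If $\Lambda$ is left hereditary but not semisimple, then $R_\Lambda$ has a torsion module that is not injective. By the proof of Theorem \ref{t.criterion}, this module is a quotient of an injective one. So $R_\Lambda$ has left global dimension exactly $2$. Thus Teply's bound is attained by simple noetherian domains, and splitting does not force such domains to be semihereditary, in contrast with Kaplansky's theorem.
\end{remark}

\begin{remark}
For a semiprime noetherian ring of Krull dimension one with zero socle, Dickson torsion and classical torsion coincide. Theorem \ref{t.criterion} therefore settles the Dickson splitting problem for these rings. Our characterization uses the Ore condition on both sides, and it does not cover one-sided orders or rings that are not semiprime. We also do not know whether the torsion category of a splitting Ore domain that is neither simple nor left noetherian must have enough projectives.
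\end{remark}

\end{document}
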